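\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}[1]{\textbf{(#1)}}
\newcommand{\IG}{\textbf{(I${}_G$)}}
\newcommand{\IP}{\textbf{(I${}_{P,M}$)}}

\newtheorem{THM}{Theorem}
\newtheorem{PROP}{Proposition}
\newtheorem{LEMME}{Lemma}
\newtheorem{REM}{Remark}

\begin{document}
\title{The Schwarz Lemma and the Stability of Densities\\
for Diffusions and Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Konakov, Kozhina and Menozzi on the
stability of the density of a non degenerate diffusion under a perturbation of
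its coefficients. The two generators are joined by a complex line, along which
the usual Gaussian upper bound persists on a large disc. The Schwarz lemma
turns this upper bound into the stability estimate. The same argument applies
to Markov chains, where it also shows that an $L^q$ perturbation of the drift
requires a correction for the first step.

\medskip\noindent\textbf{R\'esum\'e.}
Nous d\'eduisons du lemme de Schwarz une preuve courte des estimations de
stabilit\'e de Konakov, Kozhina et Menozzi pour les densit\'es des diffusions
et des cha\^{\i}nes de Markov.
\end{abstract}

\section{Introduction}

\subsection{Setting.}
Let $T>0$ and $\eps>0$. We compare two $\R^d$-valued diffusions on $[0,T]$,
\begin{equation}\label{SDE}
dX_t=b(t,X_t)dt+\sigma(t,X_t)dW_t,\qquad
dX^{(\eps)}_t=b_\eps(t,X^{(\eps)}_t)dt+\sigma_\eps(t,X^{(\eps)}_t)dW_t,
\end{equation}
where $W$ is a $d$-dimensional Brownian motion. Under the assumptions below,
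both equations are well posed in the weak sense, see \cite[Chapter 7]{SV}. We
write $p(s,t,x,\cdot)$ and $p_\eps(s,t,x,\cdot)$ for their densities at time
$t$ when they start from $x$ at time $s$.

For $h=T/N$, $t_l=lh$ and centered i.i.d.\ innovations $(\xi_l)_{l\ge1}$, we
also consider the chain
\begin{equation}\label{CHAIN}
Y_{t_{l+1}}=Y_{t_l}+b(t_l,Y_{t_l})h+\sigma(t_l,Y_{t_l})\sqrt h\,\xi_{l+1},
\end{equation}
and the chain $Y^{(\eps)}$ built in the same way from $(b_\eps,\sigma_\eps)$.
Their transition densities are $p^h$ and $p^h_\eps$.

Konakov, Kozhina and Menozzi \cite{KKM} bounded $p-p_\eps$ and $p^h-p^h_\eps$
pointwise, linearly in the distance between the coefficients. Such bounds are
used to study the weak error of the Euler scheme \cite{KMe} and to construct
couplings \cite{KKuM}. Our purpose is to show that they follow from an upper
bound alone, once the coefficients are allowed to be complex.

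\subsection{Assumptions and Main Results.}
We work under the hypotheses of \cite{KKM}, jointly denoted by \A{A}. Matrices
carry the operator norm.
\begin{trivlist}
\item[\A{A1}] \textbf{(Boundedness)}. The coefficients are Borel, with
$|b|,|b_\eps|\le K_1$ and $|\sigma|,|\sigma_\eps|\le K_2$.
\item[\A{A2}] \textbf{(Ellipticity)}. For some $\Lambda\ge 1$, the eigenvalues
of $a:=\sigma\sigma^*$ and $a_\eps:=\sigma_\eps\sigma_\eps^*$ lie in
$[\Lambda^{-1},\Lambda]$.
\item[\A{A3}] \textbf{(H\"older regularity)}. For some $\gamma\in(0,1]$ and
all $t$, $[\sigma(t,\cdot)]_\gamma,[\sigma_\eps(t,\cdot)]_\gamma\le\kappa$,
where $[f]_\gamma:=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\gamma$.
\end{trivlist}
With $|f|_\gamma:=\sup|f|+[f]_\gamma$, the size of the perturbation is
\[
\Delta_{\eps,\gamma,q}:=\sup_{t\le T}|(\sigma-\sigma_\eps)(t,\cdot)|_\gamma
+\sup_{t\le T}\|(b-b_\eps)(t,\cdot)\|_{L^q(\R^d)},\qquad q\in(d,\infty],
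\]
the norm for $q=\infty$ being the supremum. We put
$p_c(\tau,x):=(c/2\pi\tau)^{d/2}\exp(-c|x|^2/2\tau)$.

Constants $C$ may depend on $d,T,q$, on the constants in \A{A} and, for
chains, on the law of $\xi_1$. Constants $c$ depend on neither $T$ nor $q$. No
constant depends on $\eps$ or $h$.

\begin{THM}[Stability for diffusions]\label{T1}
Assume \A{A} and let $q\in(d,\infty]$. The densities $p,p_\eps$ exist, and
there are $C\ge1$, $c\in(0,1]$ such that, for all $0\le s<t\le T$ and
$x,y\in\R^d$,
\[
|(p-p_\eps)(s,t,x,y)|\le C\,\Delta_{\eps,\gamma,q}\;p_c(t-s,y-x).
\]
One constant $C$ serves for all $q\ge q_0>d$.
\end{THM}

This is \cite[Theorem 1]{KKM}. As there, the densities are the versions given
by the parametrix series. For the chains we consider two classes of
innovations, each with its own weight $w$.
\begin{trivlist}
\item[\IG] $\xi_1$ is standard Gaussian. We set $w_\tau(x):=p_c(\tau,x)$.
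\item[\IP] $\xi_1$ has a $C^2$ density $f_\xi$ with
$|D^\nu f_\xi(v)|\le C(1+|v|)^{-M}$ for $|\nu|\le2$, where $M>2d+3+\gamma$ is
an integer. We set $w_\tau(x):=\tau^{-d/2}Q_{M-(d+3+\gamma)}(x/\sqrt\tau)$,
where $Q_r(v):=c_r(1+|v|)^{-r}$ is normalized to have integral one.
\end{trivlist}

\begin{THM}[Stability for Markov chains]\label{T2}
Assume \A{A} and either \IG\ or \IP, and let $q\in(d,\infty]$. There are
$C\ge1$, $c\in(0,1]$ such that, for all $0\le t_i<t_j\le T$ and $x,y\in\R^d$,
\begin{equation}\label{EST_CHAIN}
|(p^h-p^h_\eps)(t_i,t_j,x,y)|\le
C\Big(\Delta_{\eps,\gamma,q}+\sqrt h\,|(b-b_\eps)(t_i,x)|\Big)\,
w_{t_j-t_i}(y-x).
\end{equation}
One constant $C$ serves for all $q\ge q_0>d$.
\end{THM}

\begin{REM}[About the first step]\label{R1}
For $q=\infty$ the second term in \eqref{EST_CHAIN} is at most
$\sqrt T\Delta_{\eps,\gamma,\infty}$, and we recover \cite[Theorem 2]{KKM}.
That theorem assumes five derivatives and $M>2d+5+\gamma$ in \IP, and has the
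smaller decay exponent $M-(d+5+\gamma)$.

For $q<\infty$, \cite[Theorem 2]{KKM} is stated without the second term, and
in that form it is false. Take $\sigma=\sigma_\eps=I$, $b=0$ and
$b_\eps(t,x)=\psi(x/\eps)e_1$, with $\psi\in C_c^\infty(\R^d)$ and
$\psi(0)=1$. Then $\Delta_{\eps,\gamma,q}=\eps^{d/q}\|\psi\|_{L^q}\to0$,
whereas
\[
(p^h-p^h_\eps)(0,h,0,\sqrt h\,v)
=h^{-d/2}\big(f_\xi(v)-f_\xi(v-\sqrt h\,e_1)\big)
\]
does not depend on $\eps$ and is not identically zero. The example also shows
that the factor $\sqrt h$ in \eqref{EST_CHAIN} has the right order.
\end{REM}

\subsection{On the Method and Some Related Works.}
The proof in \cite{KKM} subtracts the parametrix series of the two models. It
estimates the difference of the frozen densities and of their derivatives,
then that of the kernels, and then, by induction, that of the iterated
convolutions. For chains this calls for Edgeworth expansions, martingale
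inequalities and a long Taylor expansion of the kernels. The extensions to
degenerate diffusions \cite{Koz} and to unbounded drifts \cite{BK} also compare
two series.

We estimate none of these differences. Let $L,L_\eps$ be the two generators.
The operator $L+z(L_\eps-L)$ satisfies the hypotheses of the usual upper bound
for all complex $z$ in a disc whose radius is of order
$1/\Delta_{\eps,\gamma,q}$. Its parametrix series is therefore holomorphic in
$z$ and bounded by $Cp_c$ on this disc. By the Schwarz lemma, its values at
$0$ and $1$ differ by at most $C\Delta_{\eps,\gamma,q}\,p_c$. For chains we
interpolate the one-step transition densities in the same way.

The ingredients have a long history. The series is that of Levi, in the form
of McKean and Singer \cite{MS}, and its discrete version is due to Konakov and
Mammen \cite{KMa}. Levi's method is classical for complex coefficients as well
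\cite[Chapter 9]{Fr}. Our proof of Proposition \ref{P1} adapts the argument of
Bass and Perkins \cite{BP}, see also \cite{Me}. Analytic dependence of heat
kernels on the coefficients is known for operators in divergence form
\cite{AMT,AT}, and is combined there with Cauchy's formula to obtain
perturbation bounds, see for instance \cite[Section 10.4]{Ny}. We borrow this
idea, which to our knowledge has not been applied to the present problem. The
polynomial case of Lemma \ref{L1} uses the 3P inequality familiar from stable
kernels \cite{BJ}. Lemma \ref{L3} is a variant of the Fourier bounds for
convolution powers of complex functions \cite{DSC,RSC}. No estimate from these
works is used without proof.

Section \ref{S2} expands the densities in series. Section \ref{S3} states the
stability principle and applies it to both models. The proof of
Theorem \ref{T1} consists of Sections \ref{S21}, \ref{S31} and \ref{S32}.

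\section{Series expansions for the densities}\label{S2}

For kernels $f,H$ we use the convolution
\[
f\otimes H(s,t,x,y):=\int_s^t du\int_{\R^d}f(s,u,x,x')H(u,t,x',y)\,dx'.
\]
For chains, $s=t_i$, $t=t_j$, and $\int_s^tdu$ is replaced by
$h\sum_{i<l<j}$ with $u=t_l$. In both cases $f\otimes H^{(0)}:=f$ and
$f\otimes H^{(r+1)}:=(f\otimes H^{(r)})\otimes H$.

\subsection{Parametrix for Diffusions.}\label{S21}
Write $x\cdot y:=\sum_i x_iy_i$, also for complex vectors. For a complex
symmetric matrix $A$ with positive definite real part, let
\[
g(A,x):=\det(2\pi A)^{-1/2}\exp\big(-\tfrac12\,x\cdot A^{-1}x\big),
\qquad x\in\R^d.
\]
Such matrices are invertible and form a convex set, so the square root has a
holomorphic branch which is positive for real $A$. Let $\mathcal A$ be the
compact convex subset defined by $\re A\ge(2\Lambda)^{-1}I$ and
$|A|\le2\Lambda$. For $A\in\mathcal A$, $x\in\R^d$ and $v=A^{-1}x$,
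\[
\re(x\cdot A^{-1}x)=\re(\overline{Av}\cdot v)=\bar v\cdot(\re A)v
\ge(2\Lambda)^{-1}|v|^2\ge(2\Lambda)^{-3}|x|^2 .
\]
Since $A^{-1}$ is bounded on $\mathcal A$, scaling gives, with
$c=\frac12(2\Lambda)^{-3}$,
\begin{equation}\label{GAUSS}
\big(1+|x|/\sqrt\tau\big)^\gamma\,|D_x^kg(\tau A,x)|
\le C\tau^{-k/2}p_c(\tau,x),\qquad A\in\mathcal A,\ \tau>0,\ k=0,1,2.
\end{equation}

To coefficients $(a,b)$ we attach the frozen density and the parametrix kernel
\begin{equation}\label{DEF_H}
\begin{aligned}
\tilde p(s,t,x,y)&:=g\Big(\int_s^ta(u,y)du,\;y-x\Big),\\
H(s,t,x,y)&:=\Big(\tfrac12\Tr\big[(a(s,x)-a(s,y))D_x^2\big]
+b(s,x)\cdot D_x\Big)\tilde p(s,t,x,y).
\end{aligned}
\end{equation}
These formulas make sense for any complex coefficients such that $a$ takes its
values in $\mathcal A$. If also $[a(s,\cdot)]_\gamma\le C$, then \eqref{GAUSS}
yields, with $\tau=t-s$,
\begin{equation}\label{BOUND_H}
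|\tilde p|\le Cp_c(\tau,y-x),\qquad
|H|\le C\big(\tau^{\gamma/2-1}+|b(s,x)|\tau^{-1/2}\big)p_c(\tau,y-x).
\end{equation}

\begin{PROP}\label{P1}
Under \A{A}, let $X$ be a weak solution of \eqref{SDE} with $X_s=x$. For
$t>s$, the series $\sum_{r\ge0}\tilde p\otimes H^{(r)}(s,t,x,\cdot)$ converges
in $L^1(\R^d)$ to a density of $X_t$.
\end{PROP}

\begin{proof}
Fix $y$ and $s<t'<t$. The function $g$ is smooth, and its derivative in $A$
along a symmetric matrix $B$ is $\frac12\Tr(BD_x^2g)$. It\^o's formula for
$g(\int_u^ta(u',y)du',y-X_u)$, $u\in[s,t']$, thus gives
\begin{equation}\label{ITO}
\E[\tilde p(t',t,X_{t'},y)]=\tilde p(s,t,x,y)+\int_s^{t'}\E[H(u,t,X_u,y)]du .
\end{equation}
We integrate this against $\varphi(y)dy$, with $\varphi\in C_c(\R^d)$, and let
$t'\uparrow t$. The right side converges because, by \eqref{BOUND_H} and
\A{A1},
\begin{equation}\label{L1_H}
\sup_{x'}\int|H(u,t,x',y)|dy\le C(t-u)^{\gamma/2-1}.
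\end{equation}
On the left, put $\tau=t-t'$, $A(y)=\tau^{-1}\int_{t'}^ta(u,y)du$ and
$y=X_{t'}+\sqrt\tau\,v$. As $g(A(X_{t'}),\cdot)$ has integral one,
\[
\int\varphi(y)\tilde p(t',t,X_{t'},y)dy-\varphi(X_t)
=\int\big[g(A(y),v)\varphi(y)-g(A(X_{t'}),v)\varphi(X_t)\big]dv .
\]
The integrand is dominated by $C\|\varphi\|_\infty p_c(1,v)$. It tends to zero
since $y\to X_t$ and $|A(y)-A(X_{t'})|\le C|\sqrt\tau v|^\gamma$. So the left
side tends to $\E[\varphi(X_t)]$.

Hence the right side of \eqref{ITO} with $t'=t$ is a density $p(s,t,x,\cdot)$
of $X_t$. This holds for every $t$, so $p=\tilde p+p\otimes H$ for every $t$
and almost every $y$. By \eqref{L1_H}, for large $\lambda$ the map
$f\mapsto f\otimes H$ is a strict contraction for the norm
$\sup_te^{-\lambda t}\|f(s,t,x,\cdot)\|_{L^1}$, which is finite for $p$ and
$\tilde p$. Iterating the identity proves the claim.
\end{proof}

\subsection{Parametrix for Markov Chains.}\label{S22}
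For $\theta=(A,B)$, with $A$ an invertible real matrix and $B\in\R^d$, let
$f_\theta(v):=|\det A|^{-1}f_\xi(A^{-1}(v-B))$ be the density of $A\xi_1+B$.
The normalized increment of $Y$ from $(t_l,x)$ has the following densities,
with and without drift:
\[
G_{l,x}:=f_{(\sigma(t_l,x),\sqrt h\,b(t_l,x))},\qquad
F_{l,x}:=f_{(\sigma(t_l,x),0)} .
\]
They are all dominated by one bounded integrable function, so the integrals
below converge absolutely. For a function $\mu$ on $\R^d$ and $i<j$, set
\[
\Pi[\mu](t_i,t_j,x,y):=h^{-d/2}\,(\mu*F_{i+1,y}*\dots*F_{j-1,y})
\Big(\frac{y-x}{\sqrt h}\Big),
\]
where no factor $F$ appears if $j=i+1$. We define, at $(t_i,t_j,x,y)$,
\begin{equation}\label{DEF_HH}
\tilde p^h:=\Pi[G_{i,x}],\qquad H^h:=h^{-1}\,\Pi[G_{i,x}-F_{i,y}].
\end{equation}
Thus $\tilde p^h$ takes one true step followed by frozen ones.

\begin{PROP}\label{P2}
We have $p^h=\sum_{r\ge0}\tilde p^h\otimes H^{h,(r)}$, and the terms with
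$r\ge j-i$ vanish at $(t_i,t_j,x,y)$.
\end{PROP}

\begin{proof}
Start $Y$ from $x$ at time $t_i$, and let
$E_l:=\E[\tilde p^h(t_l,t_j,Y_{t_l},y)]$ for $i\le l<j$. Then
$E_i=\tilde p^h(t_i,t_j,x,y)$ and $E_{j-1}=p^h(t_i,t_j,x,y)$. Conditioning on
$Y_{t_{l-1}}$ shows that
$\E\big[\Pi[F_{l,y}](t_l,t_j,Y_{t_l},y)\big]=E_{l-1}$. Therefore
$E_l-E_{l-1}=h\,\E[H^h(t_l,t_j,Y_{t_l},y)]$ for $i<l<j$. Summing gives
$p^h=\tilde p^h+p^h\otimes H^h$, which we iterate. The iteration stops because
each convolution uses a new grid point strictly between $t_i$ and $t_j$.
\end{proof}

\section{Stability of the series}\label{S3}

We may assume that $\Delta_{\eps,\gamma,q}$ is finite. Fix any
$\Delta>\Delta_{\eps,\gamma,q}$; it suffices to prove the theorems with
$\Delta$ in place of $\Delta_{\eps,\gamma,q}$. Put
\[
\beta:=|b-b_\eps|/\Delta,\qquad\text{so that}\qquad
\sup_{t\le T}\|\beta(t,\cdot)\|_{L^q}\le1 .
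\]

\subsection{From Upper Bounds to Stability.}\label{S31}
In this subsection time is either continuous or discrete. The weight
$w_\tau(x)$ is either $p_c(\tau,x)$ or $\tau^{-d/2}Q_{m_0}(x/\sqrt\tau)$ with
$m_0>d$. With $\tau=t-s$, define
\[
\bar H(s,t,x,y):=\big(\tau^{\gamma/2-1}+\beta(s,x)\tau^{-1/2}\big)w_\tau(y-x),
\qquad V_\lambda(s,t,x,y):=e^{\lambda\tau}w_\tau(y-x).
\]

\begin{LEMME}[Convolution bound]\label{L1}
Let $\eta:=\frac14\min(\gamma,1-d/q)$. For all $\lambda\ge1$,
\[
V_\lambda\otimes\bar H\le C\eta^{-1}\lambda^{-\eta}\,V_\lambda,
\]
where $C$ does not depend on $q$.
\end{LEMME}

\begin{proof}
For $s<u<t$ let $\tau_1=u-s$, $\tau_2=t-u$ and $\tau_*=\tau_1\wedge\tau_2$.
The function
\[
\pi(x'):=w_{\tau_1}(x'-x)\,w_{\tau_2}(y-x')\big/w_\tau(y-x)
\]
satisfies $\|\pi\|_{L^1}\le C$ and $\|\pi\|_{L^\infty}\le C\tau_*^{-d/2}$.
Indeed, for the Gaussian weight, $\pi$ is a Gaussian density with covariance
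$\frac{\tau_1\tau_2}{c\tau}I$. For the polynomial weight, $w_\tau(x)$ is
comparable to $\tau^{-d/2}\wedge\big(\tau^{(m_0-d)/2}|x|^{-m_0}\big)$. One of
$\tau_1,\tau_2$ is at least $\tau/2$, and one of $|x'-x|,|y-x'|$ is at least
$|y-x|/2$. So the smaller factor in the numerator is at most $Cw_\tau(y-x)$,
and $\pi(x')\le C\big(w_{\tau_1}(x'-x)+w_{\tau_2}(y-x')\big)$.

H\"older's inequality now gives
$\int\beta(u,x')\pi(x')dx'\le\|\pi\|_{L^1}^{1-1/q}\|\pi\|_{L^\infty}^{1/q}
\le C\tau_*^{-d/2q}$. Since
$e^{-\lambda\tau_2}\le(\lambda\tau_*)^{-\eta}$, we get
\[
\frac{V_\lambda\otimes\bar H}{V_\lambda}
\le C\lambda^{-\eta}\int_s^t\tau_*^{-\eta}
\big(\tau_*^{\gamma/2-1}+\tau_*^{-1/2-d/2q}\big)du
\le C\lambda^{-\eta}\int_s^t\tau_*^{\eta-1}du .
\]
The last integral, and likewise the corresponding sum over $i<l<j$, is at most
$2T^\eta/\eta$.
\end{proof}

\begin{LEMME}[Stability principle]\label{L2}
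Let $\rho>0$ and $\D:=\{z\in\mathbb C:|z|<\rho/\Delta\}$. For
$z\in\D\cup\{1\}$, let $f_z,H_z$ be Borel kernels whose values at each point
are holomorphic in $z\in\D$. Suppose that, for a function $R$ and a constant
$C_0$,
\begin{equation}\label{HYP}
|f_z(s,t,x,y)|\le R(s,x)\,w_{t-s}(y-x),\qquad |H_z|\le C_0\bar H .
\end{equation}
Then $S_z:=\sum_{r\ge0}f_z\otimes H_z^{(r)}$ converges at every point, and
\[
|(S_1-S_0)(s,t,x,y)|\le C\rho^{-1}\Delta\,R(s,x)\,w_{t-s}(y-x).
\]
The constant $C$ depends on $C_0$ and is uniform in $q\ge q_0>d$.
\end{LEMME}

\begin{proof}
By Lemma \ref{L1}, choose $\lambda$ such that
$C_0V_\lambda\otimes\bar H\le\frac12V_\lambda$. By induction,
$|f_z\otimes H_z^{(r)}|\le2^{-r}RV_\lambda$, and each term is holomorphic on
$\D$ by the theorems of Fubini and Morera. So $S_z$ is holomorphic on $\D$ and
$|S_z-S_0|\le4RV_\lambda$ on $\D\cup\{1\}$. If $1\in\D$, the Schwarz lemma
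gives
\[
|S_1-S_0|\le4(\Delta/\rho)\,RV_\lambda .
\]
If $1\notin\D$, the same inequality holds because $\Delta/\rho\ge1$. Finally,
$V_\lambda\le e^{\lambda T}w_{t-s}(y-x)$.
\end{proof}

In both applications below, exchanging the two models exchanges $z=0$ with
$z=1$ and leaves $\Delta$ and $\beta$ unchanged. We therefore only need to
check \eqref{HYP} for $z\in\D$.

\subsection{Stability for Diffusions: Proof of Theorem \ref{T1}.}\label{S32}
Let $\tilde p_z,H_z$ be given by \eqref{DEF_H} for the coefficients
\[
a_z:=a+z(a_\eps-a),\qquad b_z:=b+z(b_\eps-b).
\]
The norm $|\cdot|_\gamma$ is submultiplicative, so
$|(a_\eps-a)(t,\cdot)|_\gamma\le2(K_2+\kappa)\Delta$. Take
$\rho:=\min\{1,(4\Lambda(K_2+\kappa))^{-1}\}$. For $z\in\D$ we have
$|(a_z-a)(t,\cdot)|_\gamma\le(2\Lambda)^{-1}$, and hence
\[
a_z\in\mathcal A,\qquad [a_z(t,\cdot)]_\gamma\le C,\qquad |b_z|\le K_1+\beta .
\]
Thus $\tilde p_z$ and $H_z$ are holomorphic in $z\in\D$. Since
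$\tau^{-1/2}\le C\tau^{\gamma/2-1}$ for $\tau\le T$, the bounds
\eqref{BOUND_H} give \eqref{HYP} with $f_z=\tilde p_z$, $w=p_c$ and $R$
constant. By Proposition \ref{P1}, $S_0=p$ and $S_1=p_\eps$. Lemma \ref{L2}
completes the proof. \qed

\subsection{Stability for Markov Chains: Proof of Theorem \ref{T2}.}
Let $G^{(\eps)},F^{(\eps)}$ be the one-step densities of the perturbed chain,
and put
\[
G^z:=G+z(G^{(\eps)}-G),\qquad F^z:=F+z(F^{(\eps)}-F).
\]
Substituting $G^z,F^z$ for $G,F$ in the definition of $\Pi$ and in
\eqref{DEF_HH}, we obtain $\Pi_z$, $\tilde p^h_z$ and $H^h_z$. These are
polynomials in $z$, and it remains to check \eqref{HYP}. We measure complex
functions on $\R^d$ by $\|\mu\|:=\sup|\mu|/\omega$, where
\[
\begin{array}{lll}
\omega(v):=e^{-|v|^2/(16\Lambda)},& m:=\infty&\text{under \IG},\\[2pt]
\omega(v):=(1+|v|)^{2-M},& m:=M-d-3&\text{under \IP}.
\end{array}
\]
In both cases $m\ge2$, and $\omega$ has finite moments of every integer order
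up to $m$.

\subsubsection{Bound on the frozen densities.}
The next lemma replaces \eqref{GAUSS}. Vanishing moments play the role of
derivatives.

\begin{LEMME}\label{L3}
There are $\delta,c,C>0$, independent of $T$, with the following property. Let
$n\ge1$ and $k\in\{0,1,2\}$. Let $\mu,\phi_2,\dots,\phi_n$ be complex Borel
functions with $\|\mu\|<\infty$ and
\[
\int v^\nu\mu(v)dv=0\ \ (|\nu|<k),\qquad \int\phi_l(v)dv=1,\qquad
\int v\,\phi_l(v)dv=0,\qquad \|\phi_l-f_{(A_l,0)}\|\le\delta,
\]
for some real matrices $A_l$ with $\Lambda^{-1}I\le A_lA_l^*\le\Lambda I$.
Then $\psi:=\mu*\phi_2*\dots*\phi_n$ satisfies
\[
\big(1+|v|/\sqrt n\big)^\gamma\,|\psi(v)|\le C\|\mu\|\,n^{-k/2}\,w_n(v),
\qquad v\in\R^d .
\]
\end{LEMME}

\begin{proof}
For $n=1$ this is clear if $c\le1/(16\Lambda)$. Let $n\ge2$, and normalize
$\|\mu\|=1$. Write $\hat\phi(\zeta)=\int e^{\mathrm i\zeta\cdot v}\phi(v)dv$
and $\langle\zeta\rangle=1\wedge|\zeta|$. For $\alpha\ge0$, to be chosen
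later, set
\[
N_\phi(\zeta):=\sum_{|\nu|\le m}\frac{\alpha^{|\nu|}}{\nu!}
|D^\nu\hat\phi(\zeta)| .
\]
Leibniz's formula gives $N_{\phi*\phi'}\le N_\phi N_{\phi'}$. We shall use the
bound
\begin{equation}\label{MOM}
\sum_{k'\le|\nu|\le m}\frac{\alpha^{|\nu|}}{\nu!}
\big(\|v^\nu\omega\|_{L^1}+\|v^\nu\omega\|_{L^2}\big)
\le C\alpha^{k'}e^{C\alpha^2},\qquad k'=0,1,2 .
\end{equation}
Under \IP\ the sum is finite and this is immediate. Under \IG\ the two norms
are at most $C^{|\nu|+1}\sqrt{|\nu|!}$. It then suffices to note that
$\sum_{|\nu|=j}1/\nu!=d^j/j!$ and that
$\sum_jx^j/\sqrt{j!}\le\sqrt2\,e^{x^2}$, by the Cauchy--Schwarz inequality.

\emph{One factor.} Taylor's formula at $\zeta=0$ gives
$|D^\nu\hat\mu(\zeta)|\le C\langle\zeta\rangle^{k-|\nu|}$ for $|\nu|<k$.
Together with \eqref{MOM} and Plancherel's theorem, this yields
\begin{equation}\label{N_MU}
N_\mu(\zeta)\le C(\langle\zeta\rangle+\alpha)^ke^{C\alpha^2},\qquad
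\|N_\mu\|_{L^2}+\|N_{\phi_2}\|_{L^2}\le Ce^{C\alpha^2}.
\end{equation}
The variable $\xi_1$ is centered and has a non degenerate covariance.
Moreover $|\hat f_\xi|<1$ away from $0$, and $\hat f_\xi$ vanishes at
infinity. Hence, for some $c_1\in(0,\frac13]$ depending only on $f_\xi$ and
$\Lambda$,
\[
|\hat f_{(A_l,0)}(\zeta)|=|\hat f_\xi(A_l^*\zeta)|
\le1-3c_1\langle\zeta\rangle^2 .
\]
The moments of order $0$ and $1$ of $\phi_l-f_{(A_l,0)}$ vanish, so its
Fourier transform is bounded by $C\delta\langle\zeta\rangle^2$. We fix
$\delta\le1$ such that $C\delta\le c_1$. Since $\phi_l$ is centered, we also
have $|D\hat\phi_l|\le C\langle\zeta\rangle$. By \eqref{MOM} with $k'=2$ and
Young's inequality,
\begin{equation}\label{N_PHI}
\begin{aligned}
N_{\phi_l}(\zeta)&\le1-2c_1\langle\zeta\rangle^2+C\alpha\langle\zeta\rangle
+C\alpha^2e^{C\alpha^2}\\
&\le\big(1-c_1\langle\zeta\rangle^2\big)\big(1+C'\alpha^2e^{C\alpha^2}\big)
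\le\exp\big(-c_1\langle\zeta\rangle^2+C''\alpha^2\big).
\end{aligned}
\end{equation}

\emph{The product.} We integrate
$N_\psi\le N_\mu N_{\phi_2}\cdots N_{\phi_n}$. On $|\zeta|\le1$ we use the
pointwise bounds \eqref{N_MU} and \eqref{N_PHI}. On $|\zeta|>1$ we apply the
Cauchy--Schwarz inequality to the first two factors and \eqref{N_PHI} to the
others. This gives
\[
\int N_\psi\le Ce^{Cn\alpha^2}\Big(\int(|\zeta|+\alpha)^k
e^{-c_1(n-1)|\zeta|^2}d\zeta+e^{-c_1(n-2)}\Big)
\le Cn^{-(d+k)/2}e^{C_1n\alpha^2}.
\]
As $\psi$ is continuous, Fourier inversion gives
$|v^\nu\psi(v)|\le\int|D^\nu\hat\psi|$ for every $v$. Since
$\sum_{|\nu|=j}|v^\nu|/\nu!\ge|v|^j/j!$, we conclude that
\[
|\psi(v)|\sum_{0\le j\le m}\frac{(\alpha|v|)^j}{j!}
\le Cn^{-(d+k)/2}e^{C_1n\alpha^2}.
\]
Under \IP, take $\alpha=n^{-1/2}$. The sum is then at least
$(1+|v|/\sqrt n)^m/m!$, and the lemma follows. Under \IG, the sum equals
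$e^{\alpha|v|}$. The choice $\alpha=|v|/(2C_1n)$ gives
$|\psi(v)|\le Cn^{-(d+k)/2}e^{-|v|^2/(4C_1n)}$, and the lemma follows with
$c=\min\{1/(16\Lambda),1/(4C_1)\}$.
\end{proof}

\subsubsection{Bound on the parametrix kernel.}
The parameters $\theta=(A,B)$ of both chains lie in the compact set defined by
$\Lambda^{-1}I\le AA^*\le\Lambda I$ and $|B|\le\sqrt TK_1$. Let $\chi$ be
smooth, equal to one on this set, and compactly supported in
$\{(2\Lambda)^{-1}I<AA^*<2\Lambda I\}$. Then $\Phi(\theta):=\chi(\theta)f_\theta$
is defined for all $\theta$. Each derivative in $\theta$ costs at most a
factor $C(1+|v|)$ and one derivative of $f_\xi$. So $\Phi(\theta)(v)$ and its
first two derivatives in $\theta$ are bounded by $C\omega(v)$.

Put $\Phi^z(\theta,e):=\Phi(\theta)+z\big(\Phi(\theta+e)-\Phi(\theta)\big)$.
Its gradient in $\theta$ is bounded by $C(1+|z||e|)\omega$, and its gradient
in $e$ by $C|z|\omega$. Therefore
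\begin{equation}\label{LIP}
\|\Phi^z(\theta,e)-\Phi^z(\theta',e')\|
\le C\big(|\theta-\theta'|+|z||e-e'|\big)\qquad\text{if }|z||e|\le1 .
\end{equation}
Let $\rho\le1$ and $z\in\D$. We have $F^z_{l,x}=\Phi^z(\theta,e)$ with
$\theta=(\sigma(t_l,x),0)$ and $e=((\sigma_\eps-\sigma)(t_l,x),0)$, and
$|z||e|\le\rho$. We apply \eqref{LIP} three times: with
$(\theta',e')=(\theta,0)$, with the parameters of $F^z_{l,y}$, and with those
of $G^z_{l,x}$. This gives
\begin{equation}\label{STEP}
\begin{gathered}
\|F^z_{l,x}-F_{l,x}\|\le C\rho,\qquad
\|F^z_{l,x}-F^z_{l,y}\|\le C|x-y|^\gamma,\\
\|G^z_{l,x}-F^z_{l,x}\|\le C\sqrt h\,\big(1+\beta(t_l,x)\big).
\end{gathered}
\end{equation}
Fix $\rho$ such that $C\rho\le\delta$ in the first bound. Every $F^z_{l,y}$
has integral one and mean zero, so it is an admissible factor $\phi_l$ in
Lemma \ref{L3}. We take $n=j-i$ and $\tau=nh$, and note that
$h^{-d/2}w_n(x/\sqrt h)=w_\tau(x)$. The case $k=0$, $\mu=G^z_{i,x}$ gives
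\[
|\tilde p^h_z(t_i,t_j,x,y)|\le C\big(1+\sqrt h\,\beta(t_i,x)\big)w_\tau(y-x).
\]
For the kernel, write
$hH^h_z=\Pi_z[G^z_{i,x}-F^z_{i,x}]+\Pi_z[F^z_{i,x}-F^z_{i,y}]$. Lemma \ref{L3}
applies to the first term with $k=1$ and to the second with $k=2$. By
\eqref{STEP},
\[
|H^h_z(t_i,t_j,x,y)|\le C\Big(\frac{1+\beta(t_i,x)}{\sqrt\tau}
+\frac{|x-y|^\gamma}{\tau}\Big)
\frac{w_\tau(y-x)}{(1+|y-x|/\sqrt\tau)^\gamma}\le C\bar H(t_i,t_j,x,y).
\]
So \eqref{HYP} holds with $f_z=\tilde p^h_z$ and $R=C(1+\sqrt h\,\beta)$.
Under \IP, the exponent of $w$ is $m_0=m-\gamma>d$, as Section \ref{S31}
requires. By Proposition \ref{P2}, $S_0=p^h$ and $S_1=p^h_\eps$. Since
$\Delta R=C(\Delta+\sqrt h\,|b-b_\eps|)$, Lemma \ref{L2} gives
\eqref{EST_CHAIN}. \qed

\end{document}
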